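\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vb}{\boldsymbol{\beta}}

\numberwithin{equation}{section}

\begin{document}

\title[Zeros of Epstein zeta functions near the critical line]{A short proof of Lee's formula for the zeros of Epstein zeta functions near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a linear combination of at least two inequivalent class group $L$-functions of an imaginary quadratic field, for example an Epstein zeta function of class number greater than $1$. Under a conjecture on the mean value of $\log|F|$, Y.~Lee found an asymptotic formula for the number of zeros of $F$ with $\Re s>1/2+(\log T)^{-\theta}$ and $T<\Im s<2T$, where $0<\theta<1$. We give a short proof of his theorem with a smaller error term. It uses neither the density function nor the Fourier transform of the random model.
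\end{abstract}

\maketitle

\section{Introduction}

Let $K=\mathbb{Q}(\sqrt D)$ be an imaginary quadratic field of discriminant $D$. Fix $J\geq2$ and ideal class characters $\chi_1,\dots,\chi_J$ of $K$ with $\chi_j\neq\chi_\ell,\overline{\chi}_\ell$ for $j\ne\ell$. Their Hecke $L$-functions are given for $\Re s>1$ by
$$
L_j(s)=L(s,\chi_j)=\prod_{\mathfrak p}\bigg(1-\frac{\chi_j(\mathfrak p)}{\mathcal N(\mathfrak p)^s}\bigg)^{-1}=\exp\bigg(\sum_p\sum_{n\geq1}\frac{a_j(p^n)}{p^{ns}}\bigg),
$$
where the $a_j(p^n)$ are real and $|a_j(p^n)|\leq 2/n$. We study
$$
F_J(s):=\sum_{j=1}^J b_jL_j(s),\qquad b_1,\dots,b_J\in\C\setminus\{0\}.
$$
When $K$ has class number greater than $1$, the Epstein zeta function of any positive definite integral binary quadratic form of discriminant $D$ has this shape. We write $N_{F_J}(\sigma:T)$ for the number of zeros of $F_J$ with $\Re s>\sigma$ and $T<\Im s<2T$.

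Davenport and Heilbronn \cite{DH} discovered that these Epstein zeta functions have zeros even in $\Re s>1$. Lee \cite{Le1} obtained an asymptotic formula for the number of zeros in a fixed strip to the right of the critical line, and its error term was improved by Gonek and Lee \cite{GL} and by Lamzouri \cite{La}. Near the critical line, Hejhal \cite{H} found the order of magnitude of the number of zeros for almost all combinations of two $L$-functions. Lee \cite{Le2} then proved a conditional asymptotic formula for $N_{F_J}(\sigma_T:T)$, where
$$
\sigma_T=\sigma_T(\theta)=\frac12+\frac1{(\log T)^\theta},\qquad 0<\theta<1 .
$$
Lamzouri and Lee \cite{LL} extended it to a large class of $L$-functions, unconditionally for real $b_j$ and small $\theta$.

Our purpose is to give a simpler proof of Lee's theorem. Its constants come from the orthogonality relation
\begin{equation}\label{eqn:soc}
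\sum_p\frac{a_j(p)a_\ell(p)}{p^{2\sigma}}=\delta_{j,\ell}\,\xi_j\log\frac1{\sigma-1/2}+c_{j,\ell}+O(\sigma-1/2)\qquad(1/2<\sigma\leq1).
\end{equation}
This holds because the left side differs from $\log L(2\sigma,\chi_j\chi_\ell)+\log L(2\sigma,\chi_j\overline\chi_\ell)$ by a function holomorphic for $\Re\sigma>1/4$. Counting principal characters gives $\xi_j=2$ for real $\chi_j$ and $\xi_j=1$ otherwise. (The same relation defines $\xi_j$ in \cite{Le2}; the numerical values $4$ and $2$ printed there should be halved.) Put $\xi=\prod_j\xi_j$, $\mathcal R_\ell=\{\vu\in\R^J:u_\ell=\max_ju_j\}$ and
$$
A:=\frac1{\sqrt{\xi\pi^J}}\sum_{\ell=1}^J\int_{\mathcal R_\ell}u_\ell\, e^{-\sum_ju_j^2/\xi_j}\,d\vu,\qquad
P_\ell:=\frac1{\sqrt{\xi\pi^J}}\int_{\mathcal R_\ell}e^{-\sum_ju_j^2/\xi_j}\,d\vu .
$$
Let the $X(p)$ be independent random variables, uniform on the unit circle $\mathbb T$. For $\sigma>1/2$ the random model of $F_J$ is
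$$
F_J(\sigma:X):=\sum_{j=1}^Jb_jL_j(\sigma:X),\qquad \log L_j(\sigma:X):=\sum_p\sum_{n\geq1}\frac{a_j(p^n)X(p)^n}{p^{n\sigma}} .
$$
The sum over $p$ converges almost surely and in mean square. The hypothesis of Lee's theorem is the following.

\begin{conj}[{\cite[Conjecture 1.1]{Le2}}]\label{conj}
For $0<\theta<1$ there is an $\eta>0$ with
$$
\frac1T\int_T^{2T}\log|F_J(\sigma_T+it)|\,dt=\E\big[\log|F_J(\sigma_T:X)|\big]+O\big((\log T)^{-\eta}\big).
$$
\end{conj}

We prove the next two theorems. The first is unconditional, and the second is the main result.

\begin{theorem}\label{thm:mean}
For fixed $0<\theta<1$ and $T\to\infty$,
$$
\E\big[\log|F_J(\sigma_T:X)|\big]=A\sqrt{\theta\log\log T}+\sum_{\ell=1}^JP_\ell\log|b_\ell|+O\bigg(\frac{\log\log\log T}{\sqrt{\log\log T}}\bigg).
$$
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that Conjecture \ref{conj} holds. Then for fixed $0<\theta<1$ and $T\to\infty$,
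$$
N_{F_J}(\sigma_T(\theta):T)=\frac{A}{4\pi}\,\frac{T(\log T)^\theta}{\sqrt{\theta\log\log T}}+O\bigg(\frac{T(\log T)^\theta\log\log\log T}{(\log\log T)^{3/2}}\bigg).
$$
\end{theorem}

These contain Theorems 1.3 and 1.4 of \cite{Le2}, whose error terms are $O((\log\log T)^{-1/4})$ and $O(T(\log T)^\theta(\log\log T)^{-5/4})$. Theorem \ref{thm:main} is unconditional wherever the conjecture is known; see \cite[Theorem 1.2]{Le2} for $J=2$ and $\theta<1/13$, and \cite[Theorem 2.1]{LL}.

In \cite{Le2} the conjecture is applied at $\theta$ and at $\theta\pm(\log\log T)^{-2}$, so it is understood to be locally uniform in $\theta$. We read it in the same way and use it at the same three points. As a supplement, Lemma \ref{lem:upper} shows that the conjecture at the single point $\theta$ would also suffice. That lemma is used for nothing else.

The proofs in \cite{Le2} and \cite{LL} go through the joint density of the $\log L_j(\sigma:X)$. In \cite{Le2} its Fourier transform is estimated in three ranges and expanded to fifth order, the tails of the density are bounded, and each term of the expansion is integrated against the singular function $\log|\sum_jb_je^{z_j}|$. We instead remove the singularity at the start, by averaging over $J$ fixed primes. The averaged function is H\"older continuous, so a crude form of the central limit theorem lets us replace the large primes by a Gaussian vector. The remaining primes contribute a shift that is essentially the same for all nearby $\sigma$. We need only its first two moments, and so no expansion is required.

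Several ingredients are borrowed. The passage from mean values to zeros by Littlewood's lemma follows \cite{Le2}. The principle that one $L$-function usually dominates the others goes back to Bombieri and Hejhal \cite{BH} and is also used in \cite{Le2}. Our averaged function is essentially a Mahler measure. Lemma \ref{lem:poly} is a simple form of Lawton's bound for small values of polynomials \cite{Law}, and H\"older continuity of the Mahler measure appears in Dimitrov and Habegger \cite[Appendix A]{DiH}. The replacement method is Lindeberg's \cite{Li}, and Gaussian approximation of the large primes in a random Euler product is used, for instance, by Saksman and Webb \cite{SW}. We prove the versions that we need.

\section{Proof of Theorems \ref{thm:mean} and \ref{thm:main}}

Implied constants may depend on $F_J$ and $\theta$. For $\vz\in\C^J$, with Euclidean norm $|\vz|$, let
$$
\mu(\vz):=\max_j\Re z_j,\qquad \gamma(\vz):=\min_{j\neq k}|\Re z_j-\Re z_k| .
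$$
Put $\vb=(\log b_j)_{j\le J}$, $\va(p^n)=(a_j(p^n))_{j\leq J}$ and
$$
\vg(p,\sigma):=\sum_{n\geq1}\va(p^n)X(p)^np^{-n\sigma}.
$$
By \eqref{eqn:soc}, no nonzero vector of $\R^J$ is orthogonal to every $\va(p)$. We may therefore fix a set $\cP$ of $J$ primes whose vectors $\va(p)$ form a basis of $\R^J$. For $1/2\leq\sigma\leq1$ define
$$
U_\sigma=(U_{\sigma,j})_{j\le J}:=\sum_{p\in\cP}\vg(p,\sigma),\qquad
\phi_\sigma(\vz):=\E\bigg[\log\Big|\sum_{j\le J}e^{z_j+U_{\sigma,j}}\Big|\bigg],\qquad \phi:=\phi_{1/2}.
$$

\begin{prop}\label{prop:phi}
Let $\alpha=1/(4J)$. Uniformly for $1/2\leq\sigma\leq1$ and $\vz,\vz'\in\C^J$,
\begin{equation}\label{eqn:max}
\phi_\sigma(\vz)=\mu(\vz)+O(e^{-\gamma(\vz)})
\end{equation}
and
\begin{equation}\label{eqn:holder}
\phi_\sigma(\vz)-\phi(\vz')\ll d+d^\alpha,\qquad\text{where } d=|\vz-\vz'|+\sigma-1/2 .
\end{equation}
\end{prop}

Let $Z$ be the Gaussian vector in $\C^J$ with density $\pi^{-J}\xi^{-1}\exp(-\sum_j|z_j|^2/\xi_j)$. Then $A=\E[\mu(Z)]$ and $P_\ell=\mathbb P(\Re Z_\ell=\mu(Z))$. Write
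$$
\sigma(\lambda):=\frac12+e^{-\lambda},\qquad M(\lambda):=\E\big[\log|F_J(\sigma(\lambda):X)|\big].
$$

\begin{prop}\label{prop:clt}
For each large $\Lambda$ there are a number $\kappa\ll\log\Lambda$ and a random vector $W$, independent of $Z$, with $\E[W]=\vb$ and $\E[|W|^2]\ll\log\Lambda$, such that
$$
M(\lambda)=\E\big[\phi(W+\sqrt{\lambda-\kappa}\,Z)\big]+O(e^{-\alpha\Lambda/6})
$$
for all $|\lambda-\Lambda|\leq1$. Neither $\kappa$ nor $W$ depends on $\lambda$.
\end{prop}

\begin{prop}\label{prop:gauss}
For $\vw\in\C^J$ and $r>0$,
$$
\E[\phi(\vw+rZ)]=Ar+\sum_{\ell=1}^JP_\ell\,\Re w_\ell+\mathcal E_{\vw}(r),
$$
where $\mathcal E_{\vw}$ is differentiable and $|\mathcal E_{\vw}(r)|+r|\mathcal E'_{\vw}(r)|\ll(1+|\vw|^2)/r$.
\end{prop}

The three propositions are proved in \S\ref{sec:props}. Take $\Lambda=\theta\log\log T$, so that $\sigma(\Lambda)=\sigma_T$. Applying Proposition \ref{prop:gauss} with $\vw=W$ in Proposition \ref{prop:clt}, we get
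\begin{equation}\label{eqn:M}
M(\lambda)=A\sqrt{\lambda-\kappa}+\sum_{\ell=1}^JP_\ell\log|b_\ell|+\E\big[\mathcal E_W(\sqrt{\lambda-\kappa})\big]+O(e^{-\alpha\Lambda/6})
\end{equation}
for $|\lambda-\Lambda|\leq1$. At $\lambda=\Lambda$, both the third term and $\sqrt{\Lambda}-\sqrt{\Lambda-\kappa}$ are $O(\Lambda^{-1/2}\log\Lambda)$. Theorem \ref{thm:mean} follows.

Now let $H=1/\log\log T$. As $\lambda$ moves from $\Lambda$ to $\Lambda\pm H$, the quantity $r=\sqrt{\lambda-\kappa}$ changes by $\pm\frac{H}{2\sqrt\Lambda}(1+O(\Lambda^{-1}\log\Lambda))$. In this range $\mathcal E_W'(r)\ll(1+|W|^2)/\Lambda$. So \eqref{eqn:M} and the mean value theorem give
\begin{equation}\label{eqn:diff}
M(\Lambda\pm H)-M(\Lambda)=\pm\frac{H}{2\sqrt\Lambda}\bigg(A+O\bigg(\frac{\log\Lambda}{\Lambda}\bigg)\bigg).
\end{equation}

To pass to zeros we use Littlewood's lemma in its standard form: for $1/2\leq\sigma<\sigma'\leq1$,
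$$
2\pi\int_\sigma^{\sigma'}N_{F_J}(w:T)\,dw=\int_T^{2T}\log\bigg|\frac{F_J(\sigma+it)}{F_J(\sigma'+it)}\bigg|\,dt+O\big(T(\sigma'-\sigma)+\log T\big).
$$
(Apply \cite[\S\S9.4 and 9.9]{T} to $n_0^sF_J(s)$, where $n_0$ is the index of the first nonzero Dirichlet coefficient of $F_J$.) Put
$$
I(\lambda):=\frac1T\int_T^{2T}\log|F_J(\sigma(\lambda)+it)|\,dt ,
$$
and let $N^\pm$ be the average of $N_{F_J}(w:T)$ over $w$ between $\sigma(\Lambda)$ and $\sigma(\Lambda\pm H)$. Since $N_{F_J}(w:T)$ is nonincreasing in $w$,
\begin{equation}\label{eqn:sandwich}
N^-\leq N_{F_J}(\sigma_T:T)\leq N^+,\qquad
N^\pm=\frac T{2\pi}\,\frac{I(\Lambda\pm H)-I(\Lambda)}{\sigma(\Lambda)-\sigma(\Lambda\pm H)}+O(T).
\end{equation}
The denominator equals $\pm He^{-\Lambda}(1+O(1/\Lambda))$. Conjecture \ref{conj} lets us replace $I$ by $M$ in the numerator, with an error $O((\log T)^{-\eta})$ that is absorbed by the one in \eqref{eqn:diff}. Hence
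$$
N^\pm=\frac{Te^\Lambda}{4\pi\sqrt\Lambda}\bigg(A+O\bigg(\frac{\log\Lambda}\Lambda\bigg)\bigg),
$$
which is Theorem \ref{thm:main}. \qed

\medskip

We add the supplement mentioned in the introduction. In \eqref{eqn:sandwich} we need only an upper bound for $N^+$ and a lower bound for $N^-$, and hence only upper bounds for $I(\Lambda\pm H)$. These hold unconditionally by the next lemma, so it is enough to assume the conjecture for $I(\Lambda)$.

\begin{lemma}\label{lem:upper}
There is a $c>0$ such that $I(\Lambda\pm H)\leq M(\Lambda\pm H)+O((\log T)^{-c})$.
\end{lemma}

\section{Proof of the propositions and the lemma}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:phi}}

Integrals over $\mathbb T^n$ are taken with respect to the uniform probability measure.

\begin{lemma}\label{lem:poly}
There is an absolute constant $C$ with the following property. If $f$ is a polynomial in $n$ variables of degree at most $m$ in each, where $m\geq1$, and $x\in\mathbb T^n$, then
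$$
\int_{\mathbb T^n}|f|^{-1/(2m)}\leq C^n|f(x)|^{-1/(2m)},
$$
the right side being $\infty$ if $f(x)=0$.
\end{lemma}

\begin{proof}
Integrating over one variable at a time, we reduce to $n=1$. If $f(x)\neq0$ and $\omega$ runs over the at most $m$ roots of $f$, then
$$
\bigg|\frac{f(x)}{f(v)}\bigg|\leq\prod_\omega\bigg(1+\frac2{|v-\omega|}\bigg)\qquad(v\in\mathbb T).
$$
H\"older's inequality now gives the claim with $C=\sup_{\omega\in\C}\int_{v\in\mathbb T}(1+2/|v-\omega|)^{1/2}<\infty$.
\end{proof}

Write
$$
\log\Big|\sum_je^{z_j}\Big|=\mu(\vz)+\log\rho(\vz),\qquad \rho(\vz):=\Big|\sum_je^{z_j-\mu(\vz)}\Big|\leq J .
$$
The function $\mu$ is Lipschitz on $\C^J$. So is $\rho$, since the exponential is Lipschitz on the left half-plane. We claim that, uniformly in $\vz$ and $\sigma$,
\begin{equation}\label{eqn:neg}
\E\big[\rho(\vz+U_\sigma)^{-\alpha}\big]\ll1 .
\end{equation}
Let $c_j=e^{z_j-\mu(\vz)}$, and regard $\Phi=\sum_jc_je^{U_{\sigma,j}}$ as a function of $(X(p))_{p\in\cP}\in\mathbb T^J$. Since $U_\sigma$ is bounded, $\rho(\vz+U_\sigma)\asymp|\Phi|$. For $p\in\cP$ we have
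$$
\E\big[\Phi\,\overline{X(p)}\big]=p^{-\sigma}\sum_jc_ja_j(p).
$$
As $\max_j|c_j|=1$ and these $\va(p)$ form a basis, one of these $J$ numbers has modulus $\gg1$. Thus $|\Phi|\gg1$ at some point $x\in\mathbb T^J$. By the Euler product, $e^{-U_{\sigma,j}}$ is a polynomial of degree at most $2$ in each $X(p)$. Therefore $f=\Phi\prod_je^{-U_{\sigma,j}}$ is a polynomial of degree at most $2J$ in each variable, and $|f|\asymp|\Phi|$. Lemma \ref{lem:poly} now gives \eqref{eqn:neg}.

Since $|\log\rho|\ll\rho^{-\alpha}$, we deduce
\begin{equation}\label{eqn:L1}
\E\big[|\log\rho(\vz+U_\sigma)|\big]\ll1 .
\end{equation}
Hence $\phi_\sigma(\vz)=\mu(\vz)+O(1)$, which is \eqref{eqn:max} when $\gamma(\vz)$ is bounded. If $\gamma(\vz)$ exceeds a large constant and $\Re z_\ell=\mu(\vz)$, then
$$
\log\Big|\sum_je^{z_j+U_{\sigma,j}}\Big|=\mu(\vz)+\Re U_{\sigma,\ell}+O(e^{-\gamma(\vz)}),
$$
and \eqref{eqn:max} follows from $\E[U_\sigma]=0$.

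Finally, the points $\vz+U_\sigma$ and $\vz'+U_{1/2}$ are at distance $O(d)$. The values of $\mu$ at these points thus differ by $O(d)$, and so do the values $\rho_1,\rho_2$ of $\rho$. From $\log(1+t)\leq t^\alpha/\alpha$ for $t\geq0$, we get
$$
|\log\rho_1-\log\rho_2|\ll d^\alpha(\rho_1^{-\alpha}+\rho_2^{-\alpha}).
$$
Taking expectations and using \eqref{eqn:neg} proves \eqref{eqn:holder}. \qed

\subsection{Proof of Proposition \ref{prop:clt}}

Let $y=e^\Lambda$ and $\sigma=\sigma(\lambda)$, so that $\sigma-1/2\ll1/y$. Put
$$
V=\vb+\sum_{p\notin\cP}\vg(p,\sigma),\qquad
W_0=\vb+\sum_{p\leq y,\ p\notin\cP}\vg(p,1/2),\qquad
S=\sum_{p>y}\frac{\va(p)X(p)}{p^\sigma}.
$$
Integrating first over the primes of $\cP$, as \eqref{eqn:L1} permits, we have $M(\lambda)=\E[\phi_\sigma(V)]$. The variables $X(p)^n$ are orthonormal with mean zero. Hence $\E[W_0]=\vb$, $\E[|W_0|^2]\ll\sum_{p\leq y}1/p\ll\log\Lambda$, and
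$$
\E\big[|V-W_0-S|^2\big]\ll\frac1{y^2}\sum_{p\leq y}\frac{(\log p)^2}{p}+\sum_{p>y}\frac1{p^2}\ll\frac1y .
$$
By \eqref{eqn:holder} and H\"older's inequality,
\begin{equation}\label{eqn:step1}
M(\lambda)=\E[\phi(W_0+S)]+O(y^{-\alpha/2}).
\end{equation}

Next we replace the $X(p)$ in $S$ by standard complex Gaussians, independent of each other and of $X$, and call the new sum $S'$. Let $\epsilon=y^{-1/6}$, and let $\tilde\phi$ be the convolution of $\phi$ with a smooth compactly supported mollifier at scale $\epsilon$. By \eqref{eqn:holder}, $\tilde\phi-\phi\ll\epsilon^\alpha$. Since derivatives of the mollifier have integral zero, \eqref{eqn:holder} also shows that the derivatives of $\tilde\phi$ of order $k=1,2,3$ are $O(\epsilon^{\alpha-k})$.

Make the replacements one prime at a time. As a vector in $\R^2$, $X(p)$ has the same mean and covariance as its Gaussian substitute, and both are independent of all other summands. By Taylor's formula to second order, the replacement at $p$ therefore changes the expectation of $\tilde\phi$ by $O(\epsilon^{\alpha-3}p^{-3/2})$. The intermediate sums tend to $S'$ in mean square, and $\tilde\phi$ is Lipschitz. Hence
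\begin{equation}\label{eqn:step2}
\E[\phi(W_0+S)]-\E[\phi(W_0+S')]\ll\epsilon^\alpha+\epsilon^{\alpha-3}\sum_{p>y}p^{-3/2}\ll y^{-\alpha/6}.
\end{equation}

It remains to identify $S'$. Let $Z_0$ be a standard complex Gaussian vector in $\C^J$, independent of $W_0$, and let $\Xi=\operatorname{diag}(\xi_1,\dots,\xi_J)$. Then $Z$ has the law of $\Xi^{1/2}Z_0$, and $S'$ has the law of $\Sigma^{1/2}Z_0$, where by \eqref{eqn:soc}
$$
\Sigma:=\sum_{p>y}\frac{\va(p)\va(p)^{\mathsf T}}{p^{2\sigma}}=\lambda\Xi+B+O\bigg(\frac{\log y}y\bigg),\qquad
B:=(c_{j,\ell})-\sum_{p\leq y}\frac{\va(p)\va(p)^{\mathsf T}}p .
$$
The real symmetric matrix $B$ does not depend on $\lambda$, and its operator norm $\kappa:=\|B\|$ is $O(\log\Lambda)$. Positive semidefinite matrices satisfy $\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|\leq\|\Sigma_1-\Sigma_2\|^{1/2}$ \cite[Theorem X.1.1]{Bh}. So \eqref{eqn:holder} gives
\begin{equation}\label{eqn:step3}
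\E[\phi(W_0+S')]=\E\big[\phi\big(W_0+(\lambda\Xi+B)^{1/2}Z_0\big)\big]+O(y^{-\alpha/6}).
\end{equation}
Since $\xi_j\geq1$, the matrix $\kappa\Xi+B$ is positive semidefinite. Take $Z$ independent of $(W_0,Z_0)$. Then $(\lambda\Xi+B)^{1/2}Z_0$ has the law of $(\kappa\Xi+B)^{1/2}Z_0+\sqrt{\lambda-\kappa}\,Z$. The proposition follows from \eqref{eqn:step1}--\eqref{eqn:step3} with $W=W_0+(\kappa\Xi+B)^{1/2}Z_0$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}

Let $\ell(\vz)$ be the least index $\ell$ with $\Re z_\ell=\mu(\vz)$, and put
$$
\psi(\vz):=\phi(\vw+\vz)-\mu(\vz)-\Re w_{\ell(\vz)} .
$$
Since $\mu(rZ)=r\mu(Z)$ and $\ell(rZ)=\ell(Z)$, we have $\mathcal E_{\vw}(r)=\E[\psi(rZ)]$.

Let $R=2+|\vw|$. By \eqref{eqn:max}, $\psi(\vz)\ll R$ for all $\vz$. If $\gamma(\vz)>4|\vw|$, then $\ell(\vw+\vz)=\ell(\vz)$ and $\gamma(\vw+\vz)\geq\gamma(\vz)/2$, so that \eqref{eqn:max} gives $\psi(\vz)\ll e^{-\gamma(\vz)/2}$. In all cases, therefore,
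$$
\psi(\vz)\ll Re^{-\gamma(\vz)/R}.
$$
The density of $rZ$ is $G_r(\vz)=(\pi r^2)^{-J}\xi^{-1}\exp(-r^{-2}\sum_j|z_j|^2/\xi_j)$, and it satisfies $G_r+r|\partial_rG_r|\ll G_{2r}$. Differentiating $\mathcal E_{\vw}(r)=\int\psi\, G_r$ under the integral sign, we obtain
$$
|\mathcal E_{\vw}(r)|+r|\mathcal E_{\vw}'(r)|\ll\E\big[|\psi(2rZ)|\big]\ll R\sum_{j<k}\E\big[e^{-2r|\Re(Z_j-Z_k)|/R}\big]\ll\frac{R^2}r,
$$
because each $\Re(Z_j-Z_k)$ has a bounded density. \qed

\subsection{Proof of Lemma \ref{lem:upper}}

For this supplement only, we quote a discrepancy bound, and we use a covering by boxes as in \cite{La}. Let $\lambda=\Lambda\pm H$ and $\sigma=\sigma(\lambda)$, and put
$$
V_t=\vb+(\log L_j(\sigma+it))_{j\leq J},\qquad V_X=\vb+(\log L_j(\sigma:X))_{j\leq J}.
$$
Since $\log\log T\leq e^\lambda\leq\log T/(\log\log T)^2$, Theorem 1.2 of \cite{Le3} gives
$$
\frac1T\operatorname{meas}\{t\in[T,2T]:V_t\in\mathcal B\}-\mathbb P(V_X\in\mathcal B)\ll\frac{e^{\lambda/2}\log\log T}{\sqrt{\log T}}\ll(\log T)^{-(1-\theta)/3}
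$$
uniformly over boxes $\mathcal B\subset\R^{2J}$ with sides parallel to the axes. Its hypotheses are the usual analytic properties of the $L_j$, Selberg orthogonality, and a zero density estimate of Selberg's type. The last is \cite[Theorem 1.1]{BLTZ} for nonreal $\chi_j$. It is classical for real $\chi_j$, when $L_j$ is a product of two Dirichlet $L$-functions.

Define $Y$ by $Y^{6J+2}=(\log T)^{(1-\theta)/3}$, and let
$$
h(\vz):=\min\big\{Y,\ \max\{\mu(\vz),-Y\}+\log(\rho(\vz)+1/Y)\big\}.
$$
Both $h$ and its Lipschitz constant are $O(Y)$. We have $\log|F_J(\sigma+it)|\leq h(V_t)+e^{-Y}|F_J(\sigma+it)|$. The last term has mean $O(1/Y)$ on $[T,2T]$, by the classical bound $\int_T^{2T}|L_j(\sigma+it)|^2dt\ll T(\log T)^{O(1)}$.

Cut $[-Y,Y]^{2J}$ into $O(Y^{6J})$ cubes of side at most $Y^{-2}$. Since $\E[|V_X|^2]\ll\Lambda$, the vector $V_X$ lies outside $[-Y,Y]^{2J}$ with probability $O(\Lambda/Y^2)$. Applying the discrepancy bound to each cube, we get
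$$
I(\lambda)\leq\frac1T\int_T^{2T}h(V_t)\,dt+O(1/Y)=\E[h(V_X)]+O(\Lambda/Y).
$$
On the other hand,
$$
h(\vz)\leq\mu(\vz)+\log\rho(\vz)+|\vz|^2/Y+\alpha^{-1}(Y\rho(\vz))^{-\alpha}.
$$
Conditioning on the primes outside $\cP$ and using \eqref{eqn:neg}, we conclude that $\E[h(V_X)]\leq M(\lambda)+O(Y^{-\alpha})$. \qed

\end{document}
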